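\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\frakx}{\mathfrak{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Lie correspondence for Poisson-Nijenhuis groupoids]{A short proof of the Lie correspondence for Poisson-Nijenhuis groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
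We give a short proof of Drummond's theorem that Poisson-Nijenhuis structures on a source 1-connected Poisson groupoid correspond to Lie-Nijenhuis structures on its Lie bialgebroid. The proof evaluates the Magri-Morosi concomitant on functions that vanish on a coisotropic invariant submanifold. Applied to the graph of the multiplication, this shows that the concomitant is multiplicative. Applied to the units, it gives the infinitesimal equations.
\end{abstract}

\maketitle

\section{Introduction}

Poisson-Nijenhuis (PN) structures originate in the work of Magri and Morosi on bi-Hamiltonian systems \cite{MaMo}; see also \cite{KM,Kos}. They appear on Lie groupoids when one integrates a PN manifold \cite{StX} or a holomorphic Lie bialgebroid \cite{JSX}. General PN groupoids were introduced by Das \cite{Das}, and Drummond \cite{Dr} described them infinitesimally by means of \emph{Lie-Nijenhuis bialgebroids}. Our purpose is to give a simpler proof of Drummond's theorem.

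By a result of Bursztyn and Drummond \cite{BD}, a multiplicative endomorphism $K\colon T\G\to T\G$ of a Lie groupoid $\G\toto M$ is encoded by a \emph{generalized derivation} $\D$ of degree $1$ on the Lie algebroid $A$, subject to four identities called the \emph{IM equations}. Every such $\D$ has a dual $\D^\top$ on $A^*$. If $(A,A^*)$ is a Lie bialgebroid, one calls $(A,A^*,\D)$ Lie-Nijenhuis when the IM equations hold both for $\D$ on $A$ and for $\D^\top$ on $A^*$, and $[\D,\D]=0$.

\begin{thm}[{\cite[Thm.~1.1]{Dr}}]\label{thm:intro}
Let $(\G,\pi)\toto M$ be a source $1$-connected Poisson groupoid with Lie bialgebroid $(A,A^*)$. Then $K\mapsto\D$ is a bijection from the multiplicative endomorphisms $K$ for which $(\pi,K)$ is a PN structure to the generalized derivations $\D$ of degree $1$ for which $(A,A^*,\D)$ is a Lie-Nijenhuis bialgebroid.
\end{thm}

The parts of this statement that concern $K$ alone are in \cite{BD}, and we quote them, as \cite{Dr} does (Theorem~\ref{thm:BD} below). What has to be proved is that $\pi$ and $K$ are compatible exactly when $\D^\top$ satisfies the IM equations. Compatibility is the vanishing of two tensors: $S=K\circ\pi^\sharp-\pi^\sharp\circ K^*$ and the Magri-Morosi concomitant $C$. In \cite[\S4.3]{Dr}, $S$ is handled by a further lemma from \cite{BD}. The tensor $C$ is then shown to be multiplicative by computing, on all of $\G$, its contractions and its Lie derivatives along right-invariant vector fields. The Lie derivative alone takes two auxiliary lemmas and a long rearrangement of terms.

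We avoid that computation, and treat $S$ and $C$ by the same argument. For functions $F$ and $H$ with Hamiltonian vector fields $X_F$ and $X_H$, the concomitant has only three terms:
\[
C(dF,dH)=i_{X_H}d(K^*dF)-\Lie_{X_F}(K^*dH)+K^*d\{F,H\}.
\]
We read this formula along two submanifolds, each coisotropic and invariant, taking $F$ and $H$ to vanish on the submanifold. On the graph of the multiplication, each term pulls back to zero, and this says that $C$ is multiplicative. Along the units, the three terms become the three terms of the second IM equation, and their exterior derivative becomes the first. It remains to use that a multiplicative tensor is determined by its first-order behaviour at the units. Only Cartan's formulas are needed, and the IM equations arise from calculations at points of $M$ only.

Section~\ref{sec:der} fixes the definitions and derives the formula above. Section~\ref{sec:LN} recalls what we need about groupoids and proves Theorem~\ref{thm:intro}, together with the more precise statement \cite[Thm.~4.10]{Dr}. No result of \cite{Dr} is used.

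\begin{rem}
Several ideas below come from earlier work.
\begin{itemize}
\item[(1)] The plan of proving that $C$ is multiplicative and matching its infinitesimal data with the IM equations is Drummond's. What changes here is the way both steps are done. Regarding tensors as groupoid cocycles, and the vanishing principle behind Lemma~\ref{lem:vanish}, are due to Bursztyn and Drummond \cite{BD}. The use of the graph of the multiplication goes back to Weinstein \cite{We}; it was applied to multivector fields in \cite{ILX} and to the Nijenhuis torsion in \cite[\S3.1]{LSX}. Testing compatibility on exact forms is classical, cf.\ \cite{Kos}. IM equations are also obtained by restriction, to invariant Dirac structures, in \cite{BDN}.
\item[(2)] Das \cite{Das} describes PN groupoids by linear PN structures on the total space of $A$, using tangent lifts and the canonical involution. He also describes multiplicative endomorphisms by invariance of the graph, and studies coisotropic invariant subgroupoids. To deduce Theorem~\ref{thm:intro} from his result one must still translate linear PN structures into IM equations, which is the case of Theorem~\ref{thm:main} in which $\G$ is a vector bundle. Our argument is no longer for a general groupoid than it is for a vector bundle, so this intermediate step disappears.
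\end{itemize}
\end{rem}

\section{Generalized derivations and Poisson-Nijenhuis structures}\label{sec:der}

Functions, forms and sections may be only locally defined. For an embedded submanifold $\iota\colon Q\hookrightarrow P$, we write $\I_Q$ for the functions that vanish on $Q$. Every conormal section is locally $dF|_Q$ with $F\in\I_Q$. We distinguish the restriction $\theta|_Q\in\Gamma(T^*P|_Q)$ of a $1$-form from its pull-back $\iota^*\theta\in\Omega^1(Q)$.

\subsection{Generalized derivations on Lie algebroids}

The definitions here are those of \cite{BD,Dr}. A \emph{generalized derivation of degree $1$} on a vector bundle $E\to M$ is a triple $\D=(D,l,r)$, where $l\colon E\to E$ and $r\colon TM\to TM$ are endomorphisms and $D\colon\Gamma(E)\to\Omega^1(M,E)$ is $\R$-linear, with
\[
D_X(fu)=fD_X(u)+(\Lie_Xf)\,l(u)-(\Lie_{r(X)}f)\,u .
\]
Its \emph{dual} is the generalized derivation $\D^\top=(D^\top,l^*,r)$ on $E^*$ given by
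\begin{equation}\label{eq:dual}
\la D^\top_X(\mu),u\ra=\Lie_X\la\mu,l(u)\ra-\Lie_{r(X)}\la\mu,u\ra-\la\mu,D_X(u)\ra .
\end{equation}
The condition $[\D,\D]=0$ means that the Nijenhuis torsion $N_r$ vanishes and that
\[
D_X\circ l=l\circ D_X,\qquad l\circ D_{[X,Y]}=[D_X,D_Y]+D_{[X,Y]_r},
\]
where $[X,Y]_r=[r(X),Y]+[X,r(Y)]-r([X,Y])$.

If $(E,[\cdot,\cdot],\rho)$ is a Lie algebroid, $\D$ is an \emph{IM $(1,1)$-tensor} when the following expressions vanish for all $u,v\in\Gamma(E)$ and $X\in\frakx(M)$:
\begin{align}
&D_X([u,v])-[u,D_X(v)]+[v,D_X(u)]-D_{[\rho(v),X]}(u)+D_{[\rho(u),X]}(v),\tag{IM1}\\
&l([u,v])-[u,l(v)]+D_{\rho(v)}(u),\tag{IM2}\\
&r([\rho(u),X])-[\rho(u),r(X)]+\rho(D_X(u)),\tag{IM3}\\
&r(\rho(u))-\rho(l(u)).\tag{IM4}
\end{align}

\begin{dfn}
A \emph{Lie-Nijenhuis bialgebroid} $(A,A^*,\D)$ consists of a Lie bialgebroid $(A,A^*)$ and an IM $(1,1)$-tensor $\D$ on $A$ such that $\D^\top$ is an IM $(1,1)$-tensor on $A^*$ and $[\D,\D]=0$.
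\end{dfn}

\subsection{Poisson-Nijenhuis structures}

Let $\pi$ be a bivector field on a manifold $P$ and let $K\colon TP\to TP$ be an endomorphism. Put $\pi^\sharp(\alpha)=\pi(\alpha,\cdot)$ and, for functions $F$ and $H$,
\[
X_F=\pi^\sharp(dF),\qquad \{F,H\}=\Lie_{X_F}H,\qquad \theta_F=K^*dF,\qquad \omega_F=d\theta_F .
\]
Consider the tensor $S(\alpha,\beta)=\la\beta,(K\pi^\sharp-\pi^\sharp K^*)\alpha\ra$. When $S=0$, the map $K\circ\pi^\sharp$ defines a bivector field $\pi_K$, and the \emph{Magri-Morosi concomitant}
\begin{equation}\label{eq:conc}
C(\alpha,\beta)=[\alpha,\beta]_{\pi_K}-[K^*\alpha,\beta]_\pi-[\alpha,K^*\beta]_\pi+K^*[\alpha,\beta]_\pi
\end{equation}
is skew-symmetric. Here $[\alpha,\beta]_B=\Lie_{B^\sharp\alpha}\beta-i_{B^\sharp\beta}d\alpha$. The Leibniz rule for these brackets shows that $C$ is then $C^\infty(P)$-bilinear, hence a tensor \cite{KM}.

\begin{dfn}
The pair $(\pi,K)$ is \emph{compatible} if $S=0$ and $C=0$. It is a \emph{PN structure} if, in addition, $\pi$ is Poisson and $N_K=0$.
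\end{dfn}

Without assuming $S=0$, define for functions $F$ and $H$
\begin{align}
S(F,H)&=i_{X_F}\theta_H+i_{X_H}\theta_F,\label{eq:S}\\
C(F,H)&=i_{X_H}\omega_F-\Lie_{X_F}\theta_H+\theta_{\{F,H\}}.\label{eq:C}
\end{align}
Then $S(F,H)=S(dF,dH)$, so $S$ is symmetric. If $S=0$, then also $C(F,H)=C(dF,dH)$. Indeed, the four terms of \eqref{eq:conc} are then
\[
\Lie_{KX_F}dH,\qquad -\Lie_{KX_F}dH+i_{X_H}\omega_F,\qquad -\Lie_{X_F}\theta_H,\qquad \theta_{\{F,H\}}.
\]
Whether or not $S=0$, Cartan's formula applied to \eqref{eq:C} gives
\begin{align}
dS(F,H)&=-C(F,H)-C(H,F),\label{eq:dS}\\
dC(F,H)&=\Lie_{X_H}\omega_F-\Lie_{X_F}\omega_H+\omega_{\{F,H\}},\label{eq:dC}
\end{align}
where the left-hand sides are the differentials of the function $S(F,H)$ and of the $1$-form $C(F,H)$.

A submanifold $Q$ is \emph{coisotropic} if $\pi^\sharp$ maps its conormal bundle into $TQ$, and \emph{invariant} if $K(TQ)\subset TQ$.

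\begin{lem}\label{lem:sub}
If $\iota\colon Q\hookrightarrow P$ is coisotropic and invariant, then $\iota^*S(F,H)=0$ and $\iota^*C(F,H)=0$ for all $F,H\in\I_Q$.
\end{lem}

\begin{proof}
By coisotropy, $X_F$ and $X_H$ are tangent to $Q$, and $\{F,H\}\in\I_Q$. By invariance, $\theta_F$, $\theta_H$ and $\theta_{\{F,H\}}$ pull back to zero. Pull-back commutes with $d$, and with contraction and Lie derivative along vector fields tangent to $Q$. So every term of \eqref{eq:S} and \eqref{eq:C} pulls back to zero.
\end{proof}

\section{Lie-Nijenhuis bialgebroids}\label{sec:LN}

\subsection{Preliminaries}

Let $\G\toto M$ be a source-connected Lie groupoid with source $\mathsf s$, target $\mathsf t$ and unit map $\iota\colon M\hookrightarrow\G$. Its Lie algebroid is $A=\ker(T\mathsf s)|_M$, and $\overrightarrow a$ is the right-invariant vector field of $a\in\Gamma(A)$. We have $T\G|_M=TM\oplus A$, which identifies $A^*$ with the conormal bundle of $M$. Let $\Lambda=\{(g,h,gh)\}\subset\G^3$ be the graph of the multiplication.

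\medskip
\paragraph{\bf Multiplicative tensors.}
We write $\bullet$ for the products in the tangent groupoid $T\G\toto TM$ and in the cotangent groupoid $T^*\G\toto A^*$ \cite{MX}. The tangent vectors to $\Lambda$ are the triples $(U,V,U\bullet V)$. The cotangent product satisfies $\la\xi\bullet\eta,U\bullet V\ra=\la\xi,U\ra+\la\eta,V\ra$, so $(\xi,\eta,-\xi\bullet\eta)$ is conormal to $\Lambda$.

A tensor $\tau$ with two covector arguments and $p$ vector arguments is a function on the Lie groupoid
\[
\bG=T^*\G\oplus T^*\G\oplus(T\G)^{\oplus p}\ \toto\ \bM=A^*\oplus A^*\oplus(TM)^{\oplus p}.
\]
It is \emph{multiplicative} if this function is a groupoid morphism to $(\R,+)$. The source fibres of $\bG$ are affine bundles over those of $\G$, so they are connected \cite[\S2.3]{BD}.

\medskip
\paragraph{\bf Multiplicative endomorphisms.}
An endomorphism $K\colon T\G\to T\G$ is \emph{multiplicative} if it is a groupoid morphism. In that case $M$ is invariant under $K$, and $\Lambda$ is invariant under $K\oplus K\oplus K$. We quote the following result, in which no Poisson structure appears.

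\begin{thm}[{\cite[Thms.~3.11 and 3.19, Cor.~6.3]{BD}}]\label{thm:BD}
A multiplicative endomorphism $K$ determines an IM $(1,1)$-tensor $\D=(D,l,r)$ on $A$ by
\begin{equation}\label{eq:Dlr}
K|_{TM}=r,\qquad K(\overrightarrow a)=\overrightarrow{l(a)},\qquad (\Lie_{\overrightarrow a}K)(U)=\overrightarrow{D_{T\mathsf t(U)}(a)} .
\end{equation}
If $\G$ is source $1$-connected, then $K\mapsto\D$ is a bijection onto the IM $(1,1)$-tensors on $A$, and $N_K=0$ if and only if $[\D,\D]=0$.
\end{thm}

\paragraph{\bf Multiplicative bivector fields.}
A bivector field $\pi$ on $\G$ is multiplicative when $\Lambda$ is coisotropic for $\pi\oplus\pi\oplus(-\pi)$. Then $M$ is coisotropic, and $A^*$ carries the bracket and anchor
\begin{equation}\label{eq:dualalg}
[dF|_M,dH|_M]_*=d\{F,H\}|_M,\qquad \rho_*(dF|_M)=X_F|_M\qquad(F,H\in\I_M).
\end{equation}
If $\pi$ is Poisson, $(\G,\pi)$ is a \emph{Poisson groupoid} and \eqref{eq:dualalg} defines its Lie bialgebroid $(A,A^*)$ \cite{We,MX}.

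\begin{rem}
In \cite{Dr} the bracket on $A^*$ is defined by taking $\delta$, where $\Lie_{\overrightarrow a}\pi=\overrightarrow{\delta(a)}$, as its Chevalley-Eilenberg differential. With $\mu=dF|_M$ and $\nu=dH|_M$, expanding $\Lie_{\overrightarrow a}\{F,H\}$ along $M$ gives
\[
\la[\mu,\nu]_*,a\ra=\delta(a)(\mu,\nu)+\Lie_{\rho_*(\mu)}\la\nu,a\ra-\Lie_{\rho_*(\nu)}\la\mu,a\ra .
\]
So the bracket and anchor of \cite{Dr} are the negatives of \eqref{eq:dualalg}. This changes each of (IM1)--(IM4) by an overall sign and affects no statement below.
\end{rem}

\subsection{Lie theory of Poisson-Nijenhuis groupoids}

Fix a source-connected Poisson groupoid $(\G,\pi)$ and a multiplicative endomorphism $K$, with IM $(1,1)$-tensor $\D=(D,l,r)$.

\begin{thm}\label{thm:main}
The pair $(\pi,K)$ is compatible if and only if $\D^\top$ is an IM $(1,1)$-tensor on $A^*$. In this case $\pi_K$ is multiplicative, and it induces on $A^*$ the anchor $\rho_*\circ l^*$ and the bracket
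\[
[\mu,\nu]_{l^*}=[l^*\mu,\nu]_*+[\mu,l^*\nu]_*-l^*[\mu,\nu]_* .
\]
\end{thm}

The proof has three steps. We show that $S$ and $C$ are multiplicative, compute them along the units, and check that the data so obtained determine them.

\begin{lem}\label{lem:mult}
The tensor $S$ is multiplicative. If $S=0$, then $C$ is multiplicative.
\end{lem}

\begin{proof}
The graph $\Lambda$ is coisotropic and invariant for the pair $(\pi\oplus\pi\oplus(-\pi),\,K\oplus K\oplus K)$ on $\G^3$. The first tensor of this pair is $S\oplus S\oplus(-S)$. If $S=0$, its concomitant is $C\oplus C\oplus(-C)$, because \eqref{eq:C} is linear in $\pi$ and vanishes when $F$ and $H$ depend on different factors.

Apply Lemma~\ref{lem:sub} to functions in $\I_\Lambda$ whose differentials at $(g,h,gh)$ are $(\xi_i,\eta_i,-\xi_i\bullet\eta_i)$, $i=1,2$. For $C$, evaluation on $(U,V,U\bullet V)$ gives
\[
C(\xi_1,\xi_2)(U)+C(\eta_1,\eta_2)(V)-C(\xi_1\bullet\eta_1,\xi_2\bullet\eta_2)(U\bullet V)=0 .
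\]
For $S$ we get the same identity without the vector arguments.
\end{proof}

Let $\Q_1(X,\mu,\nu)$, $\Q_2(\mu,\nu)$, $\Q_3(X,\mu)$ and $\Q_4(\mu)$ be the expressions (IM1)--(IM4) for $\D^\top$ on $(A^*,[\cdot,\cdot]_*,\rho_*)$. The next proposition does not assume $S=0$.

\begin{prop}\label{prop:units}
Let $F,H\in\I_M$, and put $\mu=dF|_M$ and $\nu=dH|_M$. For every function $f$ on $\G$ and every $X\in\frakx(M)$, the following hold along $M$:
\begin{align*}
i_X\,dC(F,H)&=\Q_1(X,\mu,\nu), & C(F,H)&=\Q_2(\mu,\nu),\\
i_X\,C(F,f)&=\la df,\Q_3(X,\mu)\ra, & S(F,f)&=\la df,\Q_4(\mu)\ra .
\end{align*}
\end{prop}

\begin{proof}
We first establish three rules, in which $\beta$ is any $1$-form on $\G$ with $\beta|_M\in\Gamma(A^*)$:
\begin{equation}\label{eq:rules}
\theta_F|_M=l^*\mu,\qquad i_X\omega_F=D^\top_X(\mu),\qquad (\Lie_{X_F}\beta)|_M=[\mu,\beta|_M]_* .
\end{equation}
The first holds because $K=r\oplus l$ on $TM\oplus A$. For the second, $\iota^*\theta_F=0$ gives $\iota^*\omega_F=0$, so $i_X\omega_F$ lies in $A^*$. For $a\in\Gamma(A)$ we have $\Lie_{\overrightarrow a}\theta_F=K^*d(\Lie_{\overrightarrow a}F)+(\Lie_{\overrightarrow a}K)^*dF$. Hence, by Cartan's formula and \eqref{eq:Dlr},
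\begin{align*}
\omega_F(X,a)&=\Lie_X\la\theta_F,\overrightarrow a\ra-(\Lie_{\overrightarrow a}\theta_F)(X)\\
&=\Lie_X\la\mu,l(a)\ra-\Lie_{r(X)}\la\mu,a\ra-\la\mu,D_X(a)\ra,
\end{align*}
which is \eqref{eq:dual}. For the third, $X_F$ is tangent to $M$, so $(\Lie_{X_F}\beta)|_M$ depends only on $\beta|_M$. We may therefore take $\beta$ to be the differential of a function in $\I_M$, and the rule becomes \eqref{eq:dualalg}.

Now substitute \eqref{eq:rules} in \eqref{eq:C}. Since $X_H|_M=\rho_*(\nu)$, we get
\[
C(F,H)|_M=D^\top_{\rho_*(\nu)}(\mu)-[\mu,l^*\nu]_*+l^*[\mu,\nu]_*=\Q_2(\mu,\nu).
\]
Next, extend $X$ locally to $\G$. From $i_X\Lie_{X_H}=\Lie_{X_H}i_X-i_{[X_H,X]}$ and \eqref{eq:rules},
\[
(i_X\Lie_{X_H}\omega_F)|_M=[\nu,D^\top_X(\mu)]_*-D^\top_{[\rho_*(\nu),X]}(\mu).
\]
Subtract the same expression with $F$ and $H$ exchanged, and add $i_X\omega_{\{F,H\}}=D^\top_X([\mu,\nu]_*)$. By \eqref{eq:dC}, the result is $i_X\,dC(F,H)=\Q_1(X,\mu,\nu)$.

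For general $f$, formula \eqref{eq:C} reads $C(F,f)=i_{X_f}\omega_F-(\Lie_{X_F}K)^*df$. Along $M$,
\begin{align*}
\omega_F(X_f,X)&=-\la D^\top_X(\mu),X_f\ra=\la df,\rho_*(D^\top_X(\mu))\ra,\\
(\Lie_{X_F}K)(X)&=[\rho_*(\mu),r(X)]-r([\rho_*(\mu),X]),
\end{align*}
so $i_XC(F,f)=\la df,\Q_3(X,\mu)\ra$. Finally, along $M$,
\[
S(F,f)=\la df,KX_F-\pi^\sharp\theta_F\ra=\la df,r(\rho_*(\mu))-\rho_*(l^*\mu)\ra=\la df,\Q_4(\mu)\ra .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:vanish}
Let $\tau$ be a multiplicative tensor with $p\in\{0,1\}$ vector arguments and two covector arguments, symmetric or skew-symmetric in the latter. Write $\tau(F,H)$ for the $p$-form $\tau(dF,dH)$. Assume that, for all $F,H\in\I_M$ and all functions $f$:
\begin{itemize}
\item[(a)] $\iota^*\tau(F,f)=0$;
\item[(b)] the form $\beta=\tau(F,H)$ satisfies $d\beta|_M=0$ if $p=0$, and satisfies $\beta|_M=0$ and $i_Xd\beta=0$ for all $X\in TM$ if $p=1$.
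\end{itemize}
Then $\tau=0$.
\end{lem}

\begin{proof}
We first show that the function $\tau$ on $\bG$ vanishes to second order along $\bM$, that is, $\tau$ and $d\tau$ vanish there. Choose coordinates $(x^i,y^j)$ on $\G$ in which $M=\{y=0\}$. Then
\[
\tau(\xi,\eta,U)=\sum_{z,w}\xi_z\,\eta_w\,\tau(z,w)(U),
\]
where $z,w$ run over the coordinates, $\xi=\sum\xi_z\,dz$, $\eta=\sum\eta_w\,dw$, and $U$ is omitted if $p=0$. The functions $y^j$, $\xi_{x^i}$, $\eta_{x^i}$ and $dy^j(U)$ vanish on $\bM$. There are three kinds of summand.
\begin{itemize}
\item If $z$ and $w$ are both $x$-coordinates, the two factors $\xi_z$ and $\eta_w$ vanish on $\bM$.
\item If $z$ is a $y$-coordinate and $w$ an $x$-coordinate, then $\eta_w$ vanishes on $\bM$, and so does $\tau(z,w)(U)$ by (a). The opposite case is symmetric.
\item If both are $y$-coordinates, put $\beta=\tau(z,w)$. For $p=0$, $\beta$ vanishes to second order along $M$ by (a) and (b). For $p=1$, write $\beta=\sum b_i\,dx^i+\sum c_j\,dy^j$. By (b), all $b_i$ and $c_j$ vanish on $M$, and $\partial b_i/\partial y^j=\partial c_j/\partial x^i=0$ there. So $b_i$ and $c_j\,dy^j(U)$, and hence $\beta(U)$, vanish to second order along $\bM$.
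\end{itemize}
This proves the claim.

Now fix $\mathbf g\in\bG$. Differentiate $\tau(\mathbf h\bullet\mathbf g)=\tau(\mathbf h)+\tau(\mathbf g)$ in $\mathbf h$, along the source fibre, at the unit over the target of $\mathbf g$. This shows that $d\tau$ annihilates the tangent space to the source fibre at $\mathbf g$. The source fibres are connected and $\tau$ vanishes at the units, so $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(\pi,K)$ is compatible, the four left-hand sides in Proposition~\ref{prop:units} vanish. Hence so do $\Q_1,\dots,\Q_4$.

Conversely, suppose that $\Q_1,\dots,\Q_4$ vanish. The tensor $S$ is multiplicative by Lemma~\ref{lem:mult}. By Proposition~\ref{prop:units}, it satisfies hypothesis (a) of Lemma~\ref{lem:vanish} because $\Q_4=0$, and hypothesis (b) because of \eqref{eq:dS} and $\Q_2=0$. Therefore $S=0$. It follows that $C$ is a multiplicative tensor. It satisfies (a) because $\Q_3=0$, and (b) because $\Q_2=0$ and $\Q_1=0$. Therefore $C=0$.

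Assume now that these conditions hold. Since $\Lambda$ is coisotropic and invariant, it is also coisotropic for $\pi_K\oplus\pi_K\oplus(-\pi_K)$, so $\pi_K$ is multiplicative. Its anchor is $r\circ\rho_*=\rho_*\circ l^*$. We have $\pi_K(dF,dH)=i_{X_F}\theta_H$, so by \eqref{eq:dualalg} and \eqref{eq:rules} its bracket sends $(\mu,\nu)$ to
\[
(d\,i_{X_F}\theta_H)|_M=(\Lie_{X_F}\theta_H-i_{X_F}\omega_H)|_M=[\mu,l^*\nu]_*-D^\top_{\rho_*(\mu)}(\nu).
\]
This equals $[\mu,\nu]_{l^*}$ because $\Q_2(\nu,\mu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Theorem~\ref{thm:BD}, $K\mapsto\D$ is a bijection from the multiplicative endomorphisms with $N_K=0$ to the IM $(1,1)$-tensors on $A$ with $[\D,\D]=0$. By Theorem~\ref{thm:main}, $K$ is compatible with $\pi$ exactly when $\D^\top$ is an IM $(1,1)$-tensor on $A^*$. So the bijection restricts to one between PN structures $(\pi,K)$ and Lie-Nijenhuis bialgebroids $(A,A^*,\D)$.
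\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:main} uses neither the Jacobi identity for $\pi$ nor the vanishing of $N_K$. The theorem therefore holds for every multiplicative bivector field, for example those of quasi-Poisson groupoids \cite{ILX}, with (IM1)--(IM4) taken for the bracket and anchor \eqref{eq:dualalg}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BD}
Bursztyn, H., Drummond, T.: Lie theory of multiplicative tensors, {\em Math. Ann.} {\bf 375} (2019), 1489--1554.

\bibitem{BDN}
Bursztyn, H., Drummond, T., Netto, C.: Courant-Nijenhuis algebroids, arXiv:2305.03131 (2023).

\bibitem{Das}
Das, A.: Poisson-Nijenhuis groupoids, {\em Rep. Math. Phys.} {\bf 84} (2019); arXiv:1709.08168.

\bibitem{Dr}
Drummond, T.: Lie-Nijenhuis bialgebroids, arXiv:2004.10900 (2020).

\bibitem{ILX}
Iglesias Ponte, D., Laurent-Gengoux, C., Xu, P.: Universal lifting theorem and quasi-Poisson groupoids, {\em J. Eur. Math. Soc.} {\bf 14} (2012), 681--731.

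\bibitem{JSX}
Jotz Lean, M., Sti\'enon, M., Xu, P.: Glanon groupoids, {\em Math. Ann.} {\bf 364} (2016), 485--518.

\bibitem{Kos}
Kosmann-Schwarzbach, Y.: The Lie bialgebroid of a Poisson-Nijenhuis manifold, {\em Lett. Math. Phys.} {\bf 38} (1996), 421--428.

\bibitem{KM}
Kosmann-Schwarzbach, Y., Magri, F.: Poisson-Nijenhuis structures, {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 53} (1990), 35--81.

\bibitem{LSX}
Laurent-Gengoux, C., Sti\'enon, M., Xu, P.: Integration of holomorphic Lie algebroids, {\em Math. Ann.} {\bf 345} (2009), 895--923.

\bibitem{MX}
Mackenzie, K., Xu, P.: Lie bialgebroids and Poisson groupoids, {\em Duke Math. J.} {\bf 73} (1994), 415--452.

\bibitem{MaMo}
Magri, F., Morosi, C.: A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson-Nijenhuis manifolds, {\em Quaderno} {\bf S19} (1984), University of Milan.

\bibitem{StX}
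Sti\'enon, M., Xu, P.: Poisson quasi-Nijenhuis manifolds, {\em Comm. Math. Phys.} {\bf 270} (2007), 709--725.

\bibitem{We}
Weinstein, A.: Coisotropic calculus and Poisson groupoids, {\em J. Math. Soc. Japan} {\bf 40} (1988), 705--727.

\end{thebibliography}
\end{document}
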